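\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}

\title{Near Isometric Terminal Embeddings via the Greedy Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,d)$ be a metric with doubling constant $\lambda$, and let $K\subseteq X$ be a set of $k$ terminals. Elkin and Neiman (2018) proved that any extendable metric structure (such as a spanner, a distance oracle or an embedding) with stretch $1+\epsilon$ and size $s(\cdot)$ yields a structure on $X$ with stretch $1+O(\epsilon)$ on $K\times X$ and size $s(k\cdot\lambda^{O(\log(1/\epsilon))})+1$.

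We give a short, self-contained proof of this theorem. The construction orders the terminals farthest-first and covers one ball around each of them. The analysis consists of a one-paragraph lemma and a single stretch computation.
\end{abstract}

\section{Introduction}

A {\em low-distortion embedding} represents a metric by a simpler object while approximately keeping its distances. The cost of classical embeddings, such as those of Bourgain \cite{B85} and of Johnson and Lindenstrauss \cite{JL84}, grows with the number of points $n$. Often only the distances to a small set $K$ of {\em terminals} matter. For this setting, Elkin, Filtser and Neiman \cite{EFN17} showed how to replace $n$ by $k=|K|$, at the price of a constant factor in the distortion.

This price is too high for {\em doubling} metrics, where spanners, oracles and embeddings into $\ell_\infty$ achieve stretch $1+\epsilon$ \cite{GKL03,T04,HM06}. Elkin and Neiman \cite{EN18} showed that it can be avoided: their main theorem converts such structures into terminal ones with stretch $1+O(\epsilon)$. For example, every doubling metric has a terminal $(1+\epsilon)$-spanner with $n+O(k)$ edges, for any constant $\epsilon>0$.

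The proof in \cite{EN18} builds a hierarchy of terminal nets, and from it a sequence of partial partitions of the space. It classifies the clusters as final or non-final and as marked or unmarked, and then bounds the stretch separately in five situations. In this paper we prove the same theorem without the hierarchy, the partitions or the marking. We use only the triangle inequality and the definitions of the doubling constant and of the farthest-first order.

{\bf Related Work:}
The statement of Theorem~\ref{thm:main}, the notion of an extendable structure, and the plan of enlarging $K$ to a set $Y$ on which all other points hang are due to \cite{EN18}. Our contribution is the choice of $Y$ and its analysis. We are not aware of an earlier simplification of their proof.

The farthest-first order, or {\em greedy permutation}, goes back to \cite{RSL77,G85}, and Har-Peled and Mendel \cite{HM06} used it to construct nets in doubling metrics. Covering the space around the sites, only at the scales where sites separate, is the idea behind approximate Voronoi diagrams. Arya and Malamatos \cite{AM02} locate these scales with a well-separated pair decomposition; see \cite{HK13,AMVX26} for doubling spaces. In particular, the cells of \cite{AMVX26} have separation properties similar in spirit to Lemma~\ref{lem:main}, obtained there from a net-tree. Closest to our construction is the nearest neighbor graph of Har-Peled, Raichel and Robson \cite{HRR25}, which avoids pair decompositions by attaching to each point of the greedy permutation a ball proportional to its insertion radius. Our proof does not invoke any of these results.

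For Euclidean metrics, terminal dimension reduction with distortion $1+\epsilon$ is now known with no doubling assumption \cite{MMMR18,NN19}.

\subsection{Technical Overview}

Suppose that $x$ reaches a terminal $v$ through an intermediate point $y$. The detour is harmless whenever one of its two legs is short, that is,
\begin{equation}\label{eq:leg}
\min\{d(x,y),\,d(y,v)\}\le\epsilon\cdot d(x,v)~.
\end{equation}
So we want a small set $Y\supseteq K$ in which every $x$ finds one point $y$ that satisfies \eqref{eq:leg} for all $v\in K$.

The first candidate for $y$ is the nearest terminal $u$. If it fails for some $v$, then $u$ and $v$ are two terminals within distance $D=d(x,v)$ of $x$ that are more than $\epsilon D$ apart. The greedy permutation must visit the vicinity of both. The later of the two first visits has insertion radius between $\epsilon D/2$ and $3D$. Thus a terminal near $x$ records the scale $D$, up to a factor of $O(1/\epsilon)$. A fine cover of one ball around that terminal then contains a point so close to $x$ that the first leg is short for every $v$.

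\section{Preliminaries}\label{sec:prem}

\subsection{Metric Structures and Doubling Metrics}

Throughout, $(X,d)$ is a finite metric space, logarithms are in base 2, $B(x,r)$ is the closed ball of radius $r$ around $x$, and $d(x,A)=\min_{a\in A}d(x,a)$. A {\em metric structure} (a spanner, distance oracle, labeling scheme or embedding) provides distance estimates $\hat d$. It has {\em stretch} $\alpha$ on a set of pairs if $d\le c\cdot\hat d\le\alpha\cdot d$ on these pairs, for a common factor $c>0$. For spanners we require $c=1$. Following \cite{EN18}, {\em size} is measured per point, in edges, memory words or coordinates. Size bounds $s(\cdot)$ are nondecreasing.

The {\em doubling constant} $\lambda$ is the least integer such that any ball in $X$ is contained in the union of $\lambda$ balls of half its radius. An {\em $r$-cover} of $A\subseteq X$ is a set $N\subseteq X$ with $d(a,N)\le r$ for all $a\in A$. Halving the radius $\lceil\log(q/r)\rceil$ times gives the following.

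\begin{claim}\label{claim:cover}
For $q\ge r>0$, any ball of radius $q$ has an $r$-cover with at most $\lambda^{\lceil\log(q/r)\rceil}$ points.
\end{claim}

\subsection{The Greedy Permutation}

Order $K$ as $v_1,\dots,v_k$, where $v_1$ is arbitrary, and each later $v_j$ is a terminal farthest from $\{v_1,\dots,v_{j-1}\}$. For $j\ge2$, the {\em insertion radius} of $v_j$ is
\begin{equation}\label{eq:greedy}
r_j~=~\min_{i<j}d(v_i,v_j)~=~\max_{w\in K}d(w,\{v_1,\dots,v_{j-1}\})~.
\end{equation}

\subsection{Extendable Metric Structure}

We recall the definition from \cite{EN18}. Take a structure on $Y\subseteq X$, scaled so that $c=1$. It is {\em extendable} if we may {\em hang} each $x\in X\setminus Y$ on a point $y\in Y$ of our choice, leaving $\hat d$ unchanged on $Y$, so that for all $v\in Y$
\begin{equation}\label{eq:ext}
\max\{d(x,y),\,\hat d(y,v)\}~\le~\hat d(x,v)~\le~ d(x,y)+\hat d(y,v)~.
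\end{equation}
Hanging adds one unit to the size. A spanner receives the edge $\{x,y\}$, and an oracle or a labeling scheme stores $d(x,y)$ with the data of $y$. In these cases the upper bound in \eqref{eq:ext} is an equality, so no distance is contracted. An embedding $f$ into $\ell_p$ receives one new coordinate: $x$ is mapped to $(f(y),d(x,y))$, and $v\in Y$ to $(f(v),0)$.

\section{Terminal Metric Structures for Doubling Metrics}\label{sec:main}

We can now state the theorem.

\begin{theorem}[{\cite[Theorem 1]{EN18}}]\label{thm:main}
Let $K$ be a set of $k$ terminals in an $n$-point metric $(X,d)$ with doubling constant $\lambda$, and let $0<\epsilon<1$. Suppose that every $Y\subseteq X$ admits an extendable structure of stretch $1+\epsilon$ and size $s(|Y|)$. Then $X$ admits a structure of size $s(k\cdot\lambda^{O(\log(1/\epsilon))})+1$ whose stretch on $K\times X$ is $1+O(\epsilon)$.
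\end{theorem}

The applications in \cite[Corollary 2]{EN18} follow by substituting known structures, as they do there. Two of them also need a bound on the aspect ratio of $Y$, which we provide at the end of Section~\ref{sec:anal}.

We turn to the proof, and assume that $\epsilon\le1/2$.\footnote{For $\epsilon>1/2$ constant stretch suffices. Take $Y=K$ and hang each $x$ on a nearest terminal $u$. For $v\in K$ and $D=d(x,v)$ we have $d(x,u)\le D$, $d(u,v)\le2D$ and $d(x,u)+d(u,v)\ge D$. So \eqref{eq:ext} gives $D/2\le\hat d(x,v)\le5D$.}

\subsection{Construction}\label{sec:construction}

For $2\le j\le k$, let $N_j$ be the $(\epsilon^2r_j/3)$-cover of the ball $B(v_j,3r_j/\epsilon)$ given by Claim~\ref{claim:cover}. Build the assumed structure on
\[
Y=K\cup N_2\cup\dots\cup N_k~.
\]
Hang each $x\in X\setminus Y$ on a nearest point of $Y$ if $d(x,Y)\le\epsilon\cdot d(x,K)$, and on a nearest terminal otherwise.

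\subsection{Analysis}\label{sec:anal}

We start with the size. By Claim~\ref{claim:cover},
\[
|Y|~\le~ k+(k-1)\cdot\lambda^{\lceil\log(9/\epsilon^3)\rceil}~\le~ k\cdot\lambda^{O(\log(1/\epsilon))}~,
\]
and the extended structure has size at most $s(|Y|)+1$, as required. The stretch rests on the following lemma.

\begin{lemma}\label{lem:main}
If $x$ hangs on $y$, then $\min\{d(x,y),d(y,v)\}\le\epsilon\cdot d(x,v)$ for every $v\in K$.
\end{lemma}

\begin{proof}
Fix $v\in K$ and let $D=d(x,v)$. If $d(x,Y)\le\epsilon\cdot d(x,K)$, then $d(x,y)\le\epsilon D$ and we are done. So let $d(x,Y)>\epsilon\cdot d(x,K)$, in which case $y$ is a terminal nearest to $x$. Suppose that both $d(x,y)$ and $d(y,v)$ exceed $\epsilon D$. Then the balls $B(y,\epsilon D/2)$ and $B(v,\epsilon D/2)$ are disjoint. From each of them take the terminal that comes first in the greedy permutation, and name these two terminals $v_i,v_j$ so that $i<j$. We bound $r_j$ using the two expressions in \eqref{eq:greedy}.
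\begin{itemize}
\item As $y,v\in B(x,D)$, both $v_i$ and $v_j$ lie in $B(x,3D/2)$. Hence $r_j\le d(v_i,v_j)\le3D$.
\item The ball from which $v_j$ was taken is centered at a terminal and contains none of $v_1,\dots,v_{j-1}$. Hence $r_j>\epsilon D/2$.
\end{itemize}
Now $d(x,v_j)\le3D/2<3r_j/\epsilon$, so $x$ lies in the ball covered by $N_j$. Therefore
\begin{equation}\label{eq:close}
d(x,Y)~\le~\epsilon^2r_j/3~\le~\epsilon^2D~<~\epsilon\cdot d(x,y)~=~\epsilon\cdot d(x,K)~,
\end{equation}
a contradiction.
\end{proof}

Finally, fix $x\in X$ and $v\in K$, and let $D=d(x,v)$. If $x\in Y$, then $D\le\hat d(x,v)\le(1+\epsilon)D$ by assumption. Otherwise $x$ hangs on some $y$. Let $a\le b$ be the two distances $d(x,y)$ and $d(y,v)$. Lemma~\ref{lem:main} gives $a\le\epsilon D$, and the triangle inequality gives $D-a\le b\le D+a$. By \eqref{eq:ext}, and since $d(y,v)\le\hat d(y,v)\le(1+\epsilon)d(y,v)$,
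\[
(1-\epsilon)D~\le~ b~\le~\hat d(x,v)~\le~(1+\epsilon)(a+b)~\le~(1+\epsilon)(1+2\epsilon)D~.
\]
The stretch on $K\times X$ is thus at most $(1+\epsilon)(1+2\epsilon)/(1-\epsilon)\le1+10\epsilon$. This proves Theorem~\ref{thm:main}.\qed

\paragraph{Remark (aspect ratio).}
This remark is not needed for the theorem. Let $k\ge2$, and let $\delta$ and $\Delta$ be the smallest and largest distances between distinct terminals. The labeling and tree-width applications in \cite{EN18} use that the enlarged set has aspect ratio $O(\Delta/(\epsilon^4\delta))$. To obtain this for $\epsilon\le1/4$, note that $\delta\le r_j\le\Delta$. Discard the points of $N_j$ that cover nothing. Then $N_j\subseteq B(v_j,4\Delta/\epsilon)$, so $Y$ has diameter at most $9\Delta/\epsilon$.

Let $Y'$ be a maximal set with $K\subseteq Y'\subseteq Y$ whose pairwise distances exceed $\epsilon^2\delta/3$. Its aspect ratio is at most $27\Delta/(\epsilon^3\delta)$. Every point of $N_j$ is within $\epsilon^2r_j/3$ of $Y'$, so \eqref{eq:close} becomes $d(x,Y')<2\epsilon\cdot d(x,K)$. Use $Y'$ in place of $Y$, with threshold $2\epsilon$ in the hanging rule. Then Lemma~\ref{lem:main} holds with $2\epsilon$ in place of $\epsilon$, and the stretch remains $1+O(\epsilon)$.

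\end{document}
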